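# A contrast- and degree-robust equilibrated estimator for mixed finite element discretizations of the curl-curl problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an a posteriori error estimator for mixed Nédélec discretizations of three-dimensional magnetostatics. Up to data oscillation, it bounds the error with constant one on domains of any topology. For a scalar permeability, its effectivity index is bounded in terms of the shape regularity of the mesh alone. In particular, the bound is independent of both the polynomial degree and the jumps of the permeability, and no quasi-monotonicity is assumed. The construction combines explicit formulas on edge patches, element-wise minimizations, and one global problem with at most three unknowns per face. The global problem involves singular functions, and an example shows that no piecewise polynomial reconstruction can satisfy the same bound.

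**Key words.** a posteriori error estimate; high contrast; high order method; magnetostatics; Prager–Synge; quasi-monotonicity

## 1. Introduction

The permeability of a magnetic device commonly jumps by several orders of magnitude. This work concerns guaranteed error bounds that stay sharp under such jumps, at every polynomial degree. We first recall the available estimates and the known obstruction, and then describe the new estimator and its properties.

### 1.1. Equilibration for the mixed curl-curl problem

Let $H$ be the magnetic field, $\mu$ the permeability, and $H_h$ the mixed Nédélec approximation of degree $p$. Any field $B_h$ in the range of the curl gives an upper bound on the error through its distance to $\mu H_h$. Building on the flux equilibration of [6, 14, 16], Chaumont-Frelet [9] obtains such a field from Raviart–Thomas problems of degree $p+2$ on vertex patches. On domains of any topology, his indicators $\eta_K^\circ$ satisfy

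$$
\|H-H_h\|_{\mu,\Omega}^2\le\sum_K(\eta_K^\circ)^2+\operatorname{osc}^2,
\qquad
\eta_K^\circ\le C\,\mathscr C_{\widetilde K}\,\|H-H_h\|_{\mu,\widetilde K}.
\tag{1.1}
$$

Here $C$ depends only on shape regularity. The contrast $\mathscr C_{\widetilde K}$ is the ratio of the extreme eigenvalues of $\mu$ over the elements touching $K$. Our aim is to remove this factor.

### 1.2. Estimators for high-contrast coefficients

The question has mostly been studied for diffusion problems. For conforming methods, contrast-independent bounds in the energy norm are known under the quasi-monotonicity condition of [15] or variants of it. We refer to [5, 24] for residual estimators and to [8, 19] for equilibrated ones. The condition excludes checkerboards. It can be avoided by using a nonconforming method [7], or by measuring the error in a different norm [25].

Li [21] recently identified the obstruction. For linear Lagrange elements in two dimensions, consider any estimator whose indicators use only a fixed number of mesh layers. The product of its reliability and efficiency constants then grows at least like the fourth root of the contrast. One should therefore expect a robust estimator to contain a global step.

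### 1.3. A two-level reconstruction

We show that one global step, of size independent of $p$ and of the contrast, is enough.

The first level is local. It turns $\mu H_h$ into a conforming Raviart–Thomas field of degree $p+1$, whose divergence is allowed to be piecewise constant instead of zero. As in the equilibrated residual method [1], we determine face fluxes first and then solve element problems. Our face fluxes come from a small eigenvalue problem around each edge and from a polynomial-preserving average whose kernel depends on the eigenvalue. This average is a relative of the operators in [3, 12]. The edge coordinates and rational cut-off functions in the analysis are close to those of the bubble transform [17].

The second level removes the remaining divergence and accounts for the topology. Reduction to a lowest-order global problem is a known device, see [22], but lowest-order Nédélec functions are not sufficient here. We multiply them by discrete versions of Kellogg's singular functions [20]. This follows the ideas of partition-of-unity enrichment [23], spectral coarse spaces [18], and localization by edge functions [10, 11].

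### 1.4. Main results

Let $\alpha$ be the largest condition number of the matrix $\mu$ *within a single element*. It is unaffected by jumps between elements, and $\alpha=1$ for a scalar permeability. Theorems 4.2 and 5.5 show that the new estimator $\eta$ satisfies

$$
\|H-H_h\|_{\mu,\Omega}^2\le\eta^2+\operatorname{osc}^2,
\qquad
\eta\le C\,\alpha^{1/2}\,\|H-H_h\|_{\mu,\Omega},
\tag{1.2}
$$

where $C$ depends only on shape regularity. To our knowledge, no estimate of this kind was available for a conforming discretization without quasi-monotonicity, even at fixed degree.

Two further results relate (1.2) to (1.1).

- The factor $\mathscr C_{\widetilde K}$ in (1.1) can be lowered to $(\alpha_{\widetilde K}Q_K)^{1/2}$, where $Q_K$ measures the failure of quasi-monotonicity (Theorem 5.7). A single family of indicators then satisfies both (1.2) and this sharper local bound (Corollary 5.8).
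- On a checkerboard, every piecewise polynomial reconstruction of fixed degree, including that of [9], can overestimate the error by the fourth root of the contrast (Proposition 6.1).

The lower bound in (1.2) is global. For arbitrary coefficients, we obtain contrast-independent element-wise lower bounds only for the first level. We do not improve the treatment of data oscillation.

### 1.5. Outline

Sections 2 and 3 fix the continuous and discrete settings. Section 4 defines the estimator and proves its reliability, and Section 5 proves its efficiency. Section 6 treats the checkerboard example, and Section 7 concludes.

## 2. Continuous setting

### 2.1. Domain and coefficient

Let $\Omega\subset\mathbb R^3$ be a Lipschitz polyhedron. Its boundary is partitioned into relatively open polytopal parts $\Gamma_{\rm T}$ and $\Gamma_{\rm N}$ with Lipschitz boundaries, either of which may be empty.

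The coefficient $\mu$ is a piecewise constant, symmetric positive definite matrix field, and $\chi:=\mu^{-1}$. The scalar function $m$ is the smallest eigenvalue of $\mu$. We write $\alpha_\omega$ for the largest condition number of $\mu$ on $\omega\subset\Omega$, and $\alpha:=\alpha_\Omega$.

### 2.2. Functional spaces

The $L^2$ inner product and norm on $\omega$ are $(\cdot,\cdot)_\omega$ and $\|\cdot\|_\omega$. For a scalar or matrix weight $w$, we set $\|v\|_{w,\omega}^2:=(wv,v)_\omega$. Then

$$
\|v\|_{\chi,\omega}\le\|v\|_{1/m,\omega}\le\alpha_\omega^{1/2}\|v\|_{\chi,\omega}.
\tag{2.1}
$$

The spaces $\mathbf H_\Gamma(\operatorname{curl})$ and $\mathbf H_\Gamma(\operatorname{div})$ consist of fields on $\Omega$ with zero tangential, respectively normal, trace on $\Gamma$. We set

$$
\Lambda:=\nabla\times\mathbf H_{\Gamma_{\rm N}}(\operatorname{curl}).
$$

We use three standard facts [4]. Smooth fields vanishing on $\Gamma_{\rm N}$ are dense in $\mathbf H_{\Gamma_{\rm N}}(\operatorname{curl})$. The space $\Lambda$ is closed in $L^2(\Omega)^3$. Finally, $(\nabla\times u,v)_\Omega=(u,\nabla\times v)_\Omega$ for $u\in\mathbf H_{\Gamma_{\rm N}}(\operatorname{curl})$ and $v\in\mathbf H_{\Gamma_{\rm T}}(\operatorname{curl})$. In particular, $\Lambda$ is orthogonal to the curl-free fields of $\mathbf H_{\Gamma_{\rm T}}(\operatorname{curl})$.

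### 2.3. Model problem

Given $J\in\nabla\times\mathbf H_{\Gamma_{\rm T}}(\operatorname{curl})$, the magnetic field is the unique $H\in\mathbf H_{\Gamma_{\rm T}}(\operatorname{curl})$ with

$$
\nabla\times H=J,\qquad \mu H\in\Lambda .
$$

This is the mixed problem of [9] with the multiplier eliminated.

## 3. Discrete setting

### 3.1. Computational mesh

Let $\mathcal T_h$ be a conforming tetrahedral mesh that resolves $\Gamma_{\rm T}$ and $\Gamma_{\rm N}$, with $\mu$ constant on each element. We write $h_K$ and $h_e$ for the diameters of an element $K$ and an edge $e$, and $n_K$ for the outward normal of $K$. The notation $X\lesssim Y$ means $X\le CY$ with $C$ **depending only on the shape regularity of the mesh**, and $X\simeq Y$ means $X\lesssim Y\lesssim X$.

For a vertex $a$, the hat function is $\psi^a$, and the elements containing $a$ form the patch $\mathcal T^a$ with domain $\omega^a$. For an edge $e$, the elements containing $e$ form the patch $\mathcal T^e$ with domain $\omega^e$, and $\mathcal F^e$ is the set of faces containing $e$. The union of the vertex patches of $K$ is $\widetilde K$. Each patch has $\lesssim1$ elements, all of comparable size.

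### 3.2. Finite element spaces

We denote by $\mathcal P_q$ the polynomials of degree at most $q$. The Nédélec and Raviart–Thomas spaces are $\mathcal N_q:=\mathcal P_q^3+x\times\mathcal P_q^3$ and $RT_q:=\mathcal P_q^3+x\mathcal P_q$. With the argument $\mathcal T_h$, these symbols denote the broken spaces.

The Whitney function of an oriented edge $e=[a,b]$ is $\Psi^e:=\psi^a\nabla\psi^b-\psi^b\nabla\psi^a$. It is supported in $\overline{\omega^e}$, and its tangential trace vanishes on faces not containing $e$. Moreover, $|\Psi^e|\lesssim h_e^{-1}$ and $|\nabla\times\Psi^e|\lesssim h_e^{-2}$. A field of $\mathcal N_0(K)$ is the combination of the six $\Psi^e$ whose coefficients are its circulations along the edges.

### 3.3. Stable element-wise minimization

We need one result on polynomial extensions, namely [16, Lemma A.3], which rests on [12, 13]. For $q\ge0$ and $r\in\mathcal P_q(K)$,

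$$
\min_{\substack{v\in RT_q(K)\\ \nabla\cdot v=r}}\|v\|_K\lesssim\min_{\substack{v\in\mathbf H(\operatorname{div},K)\\ \nabla\cdot v=r}}\|v\|_K .
\tag{3.1}
$$

The same bound holds if $v\cdot n_K=t$ is imposed on both sides, where $t$ has degree at most $q$ on each face and $\int_{\partial K}t=\int_Kr$.

For any $t$ of degree at most $q$ on each face, let $L_Kt$ be the field of least norm in $RT_q(K)$ with normal trace $t$ and constant divergence. The corresponding continuous minimum is the supremum of $(t,v)_{\partial K}/\|\nabla v\|_K$ over $v\in H^1(K)$ with zero mean. Using the Poincaré inequality, and the test function $v=1$ for the divergence, we get

$$
\|L_Kt\|_K+h_K\|\nabla\cdot L_Kt\|_K\lesssim\sup_{v\in H^1(K)}\frac{(t,v)_{\partial K}}{\|v\|_{1,K}},
\tag{3.2}
$$

where $\|v\|_{1,K}:=\|\nabla v\|_K+h_K^{-1}\|v\|_K$.

### 3.4. Discrete solution and oscillation term

Fix $p\ge0$ and let $V_h:=\mathcal N_p(\mathcal T_h)\cap\mathbf H_{\Gamma_{\rm T}}(\operatorname{curl})$. The discrete solution is the field $H_h\in V_h$ whose curl is the $L^2$ projection of $J$ onto $\nabla\times V_h$, and which satisfies

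$$
(\mu H_h,v_h)_\Omega=0\quad\text{for all curl-free }v_h\in V_h.
\tag{3.3}
$$

The data oscillation is

$$
\operatorname{osc}:=\sup\big\{(J-\nabla\times H_h,A)_\Omega\;:\;A\in\mathbf H_{\Gamma_{\rm N}}(\operatorname{curl}),\ \|\nabla\times A\|_{\chi,\Omega}\le1\big\}.
$$

It vanishes when $J\in\nabla\times V_h$. It is the quantity that the oscillation term of [9] bounds from above.

### 3.5. Edge coordinates

On the triangle $\widehat F:=\{(z,\rho):0<\rho<1-|z|\}$, which has area one, we define

$$
\|v\|_\pm^2:=\int_{\widehat F}\rho^{\pm1}|v|^2,\qquad
\|v\|_{(\nu)}^2:=\|\nabla v\|_+^2+\nu^2\|v\|_-^2\quad(\nu\ge0).
$$

The last term is omitted if $\nu=0$. Note that $|(g,v)_{\widehat F}|\le\|g\|_+\|v\|_-$ and $\|v\|_+\le\|v\|_-$.

Let $e=[a,b]$ and $K=[a,b,c,d]\in\mathcal T^e$. We parametrize $K$ by $(z,\rho,y)\in\widehat F\times(0,1)$ through

$$
x=\frac{1-\rho-z}{2}\,a+\frac{1-\rho+z}{2}\,b+\rho\big((1-y)c+yd\big).
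$$

The values $y=0$ and $y=1$ give the two faces $F_K^0,F_K^1\in\mathcal F^e$ of $K$. The slanted sides of $\widehat F$ give the other two faces. Since $z=\psi^b-\psi^a$ and $\rho=1-\psi^a-\psi^b$, each $F\in\mathcal F^e$ is identified with $\widehat F$ independently of $K$, and $\int_Fv=|F|\int_{\widehat F}v$.

The vectors $\partial_zx$, $\partial_\rho x$ and $\rho^{-1}\partial_yx$ have length at most $h_K$ and determinant $\pm3|K|$. Hence

$$
\|v\|_K^2\simeq h_e^3\int_0^1\|v\|_+^2\,dy,\qquad
\|\nabla v\|_K^2\simeq h_e\int_0^1\big(\|\nabla_{z,\rho}v\|_+^2+\|\partial_yv\|_-^2\big)\,dy.
\tag{3.4}
$$

For $v$ smooth on $\overline K$, set $\overline v_K:=\int_0^1v(\cdot,y)\,dy$. By (3.4), for all $y,y'\in[0,1]$,

$$
\|\nabla\overline v_K\|_++\|v(\cdot,y)-v(\cdot,y')\|_-+\|v(\cdot,y)-\overline v_K\|_-\lesssim h_e^{-1/2}\|\nabla v\|_K .
\tag{3.5}
$$

### 3.6. Edge modes

Fix an edge $e$, a positive piecewise constant weight $w$, and $\Gamma\in\{\Gamma_{\rm T},\Gamma_{\rm N}\}$. Consider the vectors $\Phi\in\mathbb R^{\mathcal F^e}$ with $\Phi_F=0$ for $F\subset\Gamma$. Set

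$$
D_K\Phi:=\Phi_{F_K^1}-\Phi_{F_K^0},\qquad w_F:=\sum_{K\supset F}w_K .
$$

By the spectral theorem, this space has a basis $(\Phi^k)_k$ with

$$
\sum_{F\in\mathcal F^e}w_F\Phi_F^k\Phi_F^l=\delta_{kl},\qquad
\sum_{K\in\mathcal T^e}w_K\,D_K\Phi^k\,D_K\Phi^l=\nu_k^2\delta_{kl},
\tag{3.6}
$$

where $0\le\nu_k\le\sqrt2$. We call the pairs $(\nu_k,\Phi^k)$ the *$(w,\Gamma)$-modes* of $e$. For faces $F,F'\not\subset\Gamma$, the first identity implies

$$
w_F\sum_k\Phi_F^k\Phi_{F'}^k=\delta_{FF'} .
\tag{3.7}
$$

We also regard $\Phi^k$ as the function on $\omega^e$ equal to $(1-y)\Phi^k_{F_K^0}+y\Phi^k_{F_K^1}$ on $K$.

Given functions $v_k$ on $\widehat F$, the function $v=\sum_kv_k\Phi^k$ has the single-valued trace $V_F=\sum_kv_k\Phi_F^k$ on each $F\in\mathcal F^e$. By (3.6),

$$
\sum_Fw_F\|\nabla V_F\|_+^2+\sum_Kw_K\|D_KV\|_-^2=\sum_k\|v_k\|_{(\nu_k)}^2 .
\tag{3.8}
$$

From (3.4), (3.6) and (3.8), we obtain

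$$
\|\nabla v\|_{w,\omega^e}^2\lesssim h_e\sum_k\|v_k\|_{(\nu_k)}^2,\qquad
\|v\|_{w,\omega^e}^2\lesssim h_e^3\sum_k\|v_k\|_+^2 .
\tag{3.9}
$$

## 4. Reliability

### 4.1. General upper bound

We use the Prager–Synge argument of [9] in the form of an identity.

**Lemma 4.1 (Error identity).** *We have*

$$
\|H-H_h\|_{\mu,\Omega}^2=\min_{B\in\Lambda}\|B-\mu H_h\|_{\chi,\Omega}^2+\operatorname{osc}^2 .
\tag{4.1}
$$

*Proof.* Project $\mu(H-H_h)$ onto $\Lambda$ in the inner product $(\chi\cdot,\cdot)_\Omega$. The projection has norm $\operatorname{osc}$, because $(H-H_h,\nabla\times A)_\Omega=(J-\nabla\times H_h,A)_\Omega$. Since $\mu H\in\Lambda$, the norm of the remainder is the distance from $\mu H_h$ to $\Lambda$. ∎

### 4.2. Local reconstruction

Let $\theta(\zeta):=\frac34\max(1-\zeta^2,0)$, which has integral one. For $\nu\ge0$ and a polynomial $g$ on $\widehat F$, define

$$
(\mathcal M_\nu g)(z,\rho):=\int_{-1}^1\theta(\zeta)\int_0^1s^\nu\,g\big(z+(1-s)\rho\zeta,\ s\rho\big)\,ds\,d\zeta .
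\tag{4.2}
$$

The argument of $g$ is linear in $(z,\rho)$, so $\mathcal M_\nu$ maps $\mathcal P_q(\widehat F)$ into itself.

Given $\xi\in RT_q(\mathcal T_h)$ and $f\in\mathcal P_q(\mathcal T_h)$, we construct a field $\mathcal R_q(\xi,f)$ in four steps.

**(i) Divergence.** On each $K$, let $\xi'$ be the field of $RT_q(K)$ with divergence $f$ that is closest to $\xi$ in $L^2(K)$. On each face, set
$$r_F:=\sum_{K\supset F}\xi'|_K\cdot n_K\in\mathcal P_q(F).$$

**(ii) Edges.** For each edge $e$, take its $(m,\Gamma_{\rm T})$-modes and define the following polynomials on $\widehat F$:

$$
r_k^e:=\sum_{F\in\mathcal F^e}|F|\,\Phi_F^k\,r_F,\qquad
G_K^e:=m_K\sum_{k:\,\nu_k>0}\frac{D_K\Phi^k}{\nu_k}\,\mathcal M_{\nu_k}r_k^e\quad(K\in\mathcal T^e).
\tag{4.3}
$$

Let $t_K^e$ be the function on $\partial K$ equal to $G_K^e/|F_K^1|$ on $F_K^1$, to $-G_K^e/|F_K^0|$ on $F_K^0$, and to zero on the other two faces. For $F\in\mathcal F^e$, set $g_F^e:=\sum_{K\supset F}t_K^e|_F$.

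**(iii) Faces.** For each face $F\not\subset\Gamma_{\rm T}$, choose an element $K_F\supset F$ on which $m$ is largest. Set

$$
r_F':=r_F-\sum_{e\subset F}g_F^e,\qquad
t_K:=\sum_{e\subset K}t_K^e+\sum_{F\not\subset\Gamma_{\rm T},\ K_F=K}r_F'\,\mathbf 1_F .
$$

**(iv) Elements.** Set $\mathcal R_q(\xi,f)|_K:=\xi'|_K-L_Kt_K$.

By construction, $\sum_{K\supset F}t_K=r_F$ on every $F\not\subset\Gamma_{\rm T}$. Therefore

$$
\mathcal R_q(\xi,f)\in RT_q(\mathcal T_h)\cap\mathbf H_{\Gamma_{\rm N}}(\operatorname{div}),\qquad
\nabla\cdot\mathcal R_q(\xi,f)-f\in\mathcal P_0(\mathcal T_h).
\tag{4.4}
$$

Since $\mu H_h\in\mathcal P_{p+1}(\mathcal T_h)^3$, we may define

$$
B_h^{\rm loc}:=\mathcal R_{p+1}(\mu H_h,0).
$$

### 4.3. Coarse correction

For each edge $e$, we now take its $(1/m,\Gamma_{\rm N})$-modes and set

$$
S^e:=\operatorname{span}_k\{\rho^{\nu_k}\Phi^k\},\qquad
\mathcal S_h:=\Big\{\sum_es^e\Psi^e\;:\;s^e\in S^e\Big\}.
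$$

This space does not depend on $p$. Its dimension is at most three times the number of faces. Direct integration gives

$$
\|\rho^\nu\|_{(\nu)}^2\le2\nu .
\tag{4.5}
$$

By (3.9), each $s^e\in S^e$ is thus element-wise $H^1$. Its traces on the faces of $\mathcal F^e$ are single-valued and vanish on $\Gamma_{\rm N}$. It follows that $\mathcal S_h\subset\mathbf H_{\Gamma_{\rm N}}(\operatorname{curl})$.

Let $B_h^0\in RT_0(\mathcal T_h)\cap\mathbf H_{\Gamma_{\rm N}}(\operatorname{div})$ have the same flux as $B_h^{\rm loc}$ through every face. The estimator is

$$
\eta:=\min_{A_h\in\mathcal S_h}\big\|B_h^{\rm loc}-B_h^0+\nabla\times A_h-\mu H_h\big\|_{\chi,\Omega}.
\tag{4.6}
$$

This linear least-squares problem is the only global step. It requires no topological information about $\Omega$.

**Theorem 4.2 (Guaranteed upper bound).** *We have $B_h^{\rm loc}-B_h^0\in\Lambda$, and*

$$
\|H-H_h\|_{\mu,\Omega}^2\le\eta^2+\operatorname{osc}^2 .
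$$

*Proof.* The field $\beta:=B_h^{\rm loc}-B_h^0$ has zero flux through every face. Its divergence is piecewise constant by (4.4), and hence zero.

We use the exactness of the polynomial de Rham sequences with boundary conditions on a simplex [2]. On each face $F$, the normal trace of $\beta$ has zero mean. It is therefore the surface curl of a Nédélec field of degree $p+1$ on $F$ with zero tangential trace on $\partial F$. We take this field to be zero if $F\subset\Gamma_{\rm N}$.

These face fields are the tangential traces of some $A\in\mathcal N_{p+1}(\mathcal T_h)\cap\mathbf H_{\Gamma_{\rm N}}(\operatorname{curl})$. On each $K$, the field $\beta-\nabla\times A$ is divergence-free with zero normal trace. It is thus the curl of a field of $\mathcal N_{p+1}(K)$ with zero tangential trace. Hence $\beta\in\Lambda$.

Consequently $\beta+\nabla\times A_h\in\Lambda$ for every $A_h\in\mathcal S_h$, and (4.1) gives the bound. ∎

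The proof shows that the bound remains valid when (4.6) is solved inexactly.

## 5. Efficiency

We first analyze $\mathcal M_\nu$, then the two levels separately, and finally combine them.

### 5.1. The averaging operator

**Lemma 5.1 (Uniform splitting).** *Let $\nu\ge0$, and let $g$ be a polynomial such that $|(g,v)_{\widehat F}|\le M\|v\|_{(\nu)}$ for all $v\in C_c^\infty(\widehat F)$. Then*

$$
\|\mathcal M_\nu g\|_+\le CM,\qquad
|(g-\nu\mathcal M_\nu g,u)_{\widehat F}|\le CM\|\nabla u\|_+
$$

*for every $u$ that is smooth on the closure of $\widehat F$ and vanishes on the two slanted sides. The constant $C$ is absolute.*

The point of the second bound is that $u$ need not vanish on $\{\rho=0\}$.

*Proof.* For $i=0,1$, let $\theta_i(\zeta):=\zeta^i\theta(\zeta)$ and

$$
j_i(z,\rho):=\int_{-1}^1\theta_i(\zeta)\int_0^\rho\Big(\frac\sigma\rho\Big)^\nu g\big(z+(\rho-\sigma)\zeta,\sigma\big)\,d\sigma\,d\zeta .
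$$

The substitution $\sigma=s\rho$ shows that $j_0$ and $j_1$ are polynomials divisible by $\rho$, and that $j_0=\rho\mathcal M_\nu g$. Differentiating $j_0$ in $\rho$ gives

$$
g-\nu\mathcal M_\nu g=\partial_\rho j_0-\partial_zj_1 .
$$

When this identity is tested with $u$ and integrated by parts, the boundary terms vanish. Also, $\|\mathcal M_\nu g\|_+=\|j_0\|_-$. It therefore suffices to show that $\|j_i\|_-\le CM$.

Let $\varphi\in C_c^\infty(\widehat F)$, extended by zero. By Fubini's theorem, $(j_i,\varphi)_{\widehat F}=(g,v)_{\widehat F}$ with

$$
v(z,\sigma):=\int_\sigma^\infty\Big(\frac\sigma\rho\Big)^\nu\int_{-1}^1\theta_i(\zeta)\,\varphi\big(z-(\rho-\sigma)\zeta,\rho\big)\,d\zeta\,d\rho .
$$

This function is bounded, and smooth for $\sigma>0$. Since $|z-(\rho-\sigma)\zeta|+\rho\ge|z|+\sigma$, it vanishes near and beyond the slanted sides.

We claim that $\|v\|_{(\nu)}\le C\|\varphi\|_+$. Taking the Fourier transform in $z$, with dual variable $\lambda$, we find

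$$
\widehat v(\lambda,\sigma)=\int_\sigma^\infty\Big(\frac\sigma\rho\Big)^\nu\widehat\theta_i\big(\lambda(\rho-\sigma)\big)\,\widehat\varphi(\lambda,\rho)\,d\rho,
$$

$$
\partial_\sigma\widehat v=-\widehat\theta_i(0)\,\widehat\varphi+\frac\nu\sigma\,\widehat v-I,\qquad
I:=\int_\sigma^\infty\Big(\frac\sigma\rho\Big)^\nu\lambda\,\widehat\theta_i'\big(\lambda(\rho-\sigma)\big)\,\widehat\varphi(\lambda,\rho)\,d\rho .
$$

We have $|\widehat\theta_i|\le1$. Each $\zeta^n\theta$ is continuous, compactly supported and piecewise polynomial, so its Fourier transform decays quadratically. Thus $\Theta:=|\widehat\theta_i|+|\widehat\theta_i'|$ is integrable.

If $\nu>0$, we have $\int_0^1\nu s^\nu\,ds/s=1$. Young's inequality on the multiplicative group $(0,\infty)$, applied to $\rho|\widehat\varphi|$, then gives

$$
\nu^2\int_0^\infty|\widehat v|^2\,\frac{d\sigma}\sigma\le\int_0^\infty\rho\,|\widehat\varphi|^2\,d\rho .
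$$

Next, since $\sigma\le\rho$ in the integrals,

$$
\sqrt\sigma\,\big(|\lambda\widehat v|+|I|\big)\le\int_\sigma^\infty|\lambda|\,\Theta\big(\lambda(\rho-\sigma)\big)\sqrt\rho\,|\widehat\varphi(\lambda,\rho)|\,d\rho .
$$

By Young's inequality on $\mathbb R$, the $L^2(d\sigma)$ norm of the right-hand side is at most $\|\Theta\|_{L^1}\|\sqrt\rho\,\widehat\varphi\|_{L^2(d\rho)}$. These two estimates control every term of $\|v\|_{(\nu)}$, and integration in $\lambda$ proves the claim.

Finally, choose smooth logarithmic cut-offs $0\le\gamma_n(\sigma)\le1$ that vanish near $\sigma=0$, tend to one pointwise, and satisfy $\int\sigma|\gamma_n'|^2\,d\sigma\to0$. Then $\gamma_nv\in C_c^\infty(\widehat F)$. As $v$ is bounded, $\limsup_n\|\gamma_nv\|_{(\nu)}\le\|v\|_{(\nu)}$. Hence

$$
|(j_i,\varphi)_{\widehat F}|=\lim_n|(g,\gamma_nv)_{\widehat F}|\le CM\|\varphi\|_+ .
$$

By duality, $\|j_i\|_-\le CM$. ∎

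### 5.2. The local reconstruction

Let $\mathcal L$ be the set of continuous, element-wise Lipschitz functions vanishing on $\Gamma_{\rm T}$.

**Theorem 5.2 (Local stability).** *Let $q\ge0$, $\xi\in RT_q(\mathcal T_h)$ and $f\in\mathcal P_q(\mathcal T_h)$. Let $B\in L^2(\Omega)^3$ satisfy*

$$
(B,\nabla v)_\Omega+(f,v)_\Omega=0\qquad\forall v\in\mathcal L .
\tag{5.1}
$$

*Then $\beta:=\mathcal R_q(\xi,f)$ satisfies, for every $K$,*

$$
\|\beta-\xi\|_{1/m,K}+h_K\|\nabla\cdot\beta-f\|_{1/m,K}\lesssim\sum_{e\subset K}\|B-\xi\|_{1/m,\omega^e}.
$$

*Proof.* Write $E_e:=\|B-\xi\|_{1/m,\omega^e}$. By (5.1), $\nabla\cdot B=f$ in each element, so (3.1) gives $\|\xi'-\xi\|_K\lesssim\|B-\xi\|_K$. In view of (3.2), it remains to prove that

$$
|(t_K,v)_{\partial K}|\lesssim m_K^{1/2}\Big(\sum_{e\subset K}E_e\Big)\|v\|_{1,K}\qquad\forall v\in H^1(K).
\tag{5.2}
$$

By density, we may assume that $v$ is smooth on $\overline K$ and vanishes near the vertices.

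We will use the following consequence of (5.1) and element-wise integration by parts. If $u\in\mathcal L$ is supported in $\overline{\omega^e}$, then

$$
\Big|\sum_F(r_F,u)_F\Big|=|(\xi'-B,\nabla u)_\Omega|\lesssim E_e\|\nabla u\|_{m,\omega^e}.
\tag{5.3}
$$

*Step 1: the modal residuals.* Fix $e$, and take $u_k\in C_c^\infty(\widehat F)$. The function $u=\sum_ku_k\Phi^k$, extended by zero, belongs to $\mathcal L$ and vanishes on the faces outside $\mathcal F^e$. By (4.3), (5.3) and (3.9),

$$
\Big|\sum_k(r_k^e,u_k)_{\widehat F}\Big|\lesssim h_e^{1/2}E_e\Big(\sum_k\|u_k\|_{(\nu_k)}^2\Big)^{1/2}.
$$

Thus each $r_k^e$ satisfies the hypothesis of Lemma 5.1 for $\nu=\nu_k$, with constants $M_k$ such that

$$
\sum_kM_k^2\lesssim h_eE_e^2 .
\tag{5.4}
$$

*Step 2: the edge terms.* The vectors $(D_K\Phi^k/\nu_k)_K$ with $\nu_k>0$ are orthonormal for the weights $m_K$. Lemma 5.1 and (5.4) give

$$
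\sum_{K\in\mathcal T^e}m_K^{-1}\|G_K^e\|_+^2=\sum_{\nu_k>0}\|\mathcal M_{\nu_k}r_k^e\|_+^2\lesssim h_eE_e^2 .
\tag{5.5}
$$

Together with (3.5), this yields

$$
|(t_K^e,v)_{\partial K}|=\big|\big(G_K^e,\,v(\cdot,1)-v(\cdot,0)\big)_{\widehat F}\big|\lesssim m_K^{1/2}E_e\|\nabla v\|_K .
$$

So the edge terms of $t_K$ satisfy (5.2).

*Step 3: two estimates on a face.* Let $F\in\mathcal F^e$ with $F\not\subset\Gamma_{\rm T}$, and recall that $m_F=\sum_{K\supset F}m_K$. By (5.5),

$$
|(g_F^e,u)_F|\lesssim(m_Fh_e)^{1/2}E_e\|u\|_-.
\tag{5.6}
$$

For every mode $l$, including those with $\nu_l=0$, (4.3) and (3.6) give

$$
\sum_{F'\in\mathcal F^e}|F'|\,\Phi_{F'}^l\,g_{F'}^e=\sum_{K\in\mathcal T^e}G_K^e\,D_K\Phi^l=\nu_l\mathcal M_{\nu_l}r_l^e .
$$

We subtract this from the definition of $r_l^e$ and invert using (3.7):

$$
|F|\,(r_F-g_F^e)=m_F\sum_k\Phi_F^k\big(r_k^e-\nu_k\mathcal M_{\nu_k}r_k^e\big).
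$$

Since $\sum_k(\Phi_F^k)^2=1/m_F$, Lemma 5.1 and (5.4) show that

$$
|(r_F-g_F^e,u)_F|\lesssim(m_Fh_e)^{1/2}E_e\|\nabla u\|_+
\tag{5.7}
$$

for all smooth $u$ vanishing on the slanted sides of $\widehat F$.

*Step 4: the face terms.* Let $F\not\subset\Gamma_{\rm T}$ and $K=K_F$, so that $m_F\le2m_K$. For each edge $e=[a,b]$ of $K$, define on $K$

$$
\phi^e:=\frac{\psi^a\psi^b}{\Sigma},\qquad \Sigma:=\sum_{[a',b']\subset K}\psi^{a'}\psi^{b'} .
$$

Let $\delta(x)$ be the distance from $x$ to the vertices of $K$. Then

$$
2\Sigma=1-\sum_a(\psi^a)^2\ge1-\max_a\psi^a\ge\delta/h_K,
$$

so $|\nabla\phi^e|\lesssim1/\delta$. Hardy's inequality in three dimensions, $\|v/\delta\|_K\lesssim\|v\|_{1,K}$, gives

$$
\|\nabla(\phi^ev)\|_K\lesssim\|v\|_{1,K}.
\tag{5.8}
$$

On $F$ we have $v=\sum_{e\subset F}\phi^ev$. Fix $e\subset F$ and set $u:=\phi^ev$. This function is smooth on $\overline K$ and vanishes on the two faces not containing $e$. With $\overline u:=\overline u_K$ computed in the coordinates of $e$, we split

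$$
(r_F',u)_F=(r_F-g_F^e,\overline u)_F-(g_F^e,u-\overline u)_F-\sum_{e'\subset F,\ e'\ne e}(g_F^{e'},u)_F+(r_F,u-\overline u)_F .
$$

The first two terms are $\lesssim m_K^{1/2}E_e\|\nabla u\|_K$ in absolute value, by (5.7), (5.6) and (3.5).

For the third term, the face of $K$ other than $F$ that contains $e'$ does not contain $e$, so $u$ vanishes there. In the coordinates of $e'$, (3.5) thus gives $\|u|_F\|_-\lesssim h_{e'}^{-1/2}\|\nabla u\|_K$. By (5.6), $|(g_F^{e'},u)_F|\lesssim m_K^{1/2}E_{e'}\|\nabla u\|_K$.

For the last term, suppose that $F=F_K^0$, the other case being symmetric. Set $\widetilde u:=(1-y)(u-\overline u)$ on $K$. This function equals $u-\overline u$ on $F$ and vanishes on the other three faces. It is Lipschitz, since $\nabla_{z,\rho}\widetilde u$ is bounded and $\partial_y\widetilde u=O(\rho)$. By (3.4) and (3.5), $\|\nabla\widetilde u\|_K\lesssim\|\nabla u\|_K$.

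If a second element $K'$ contains $F$, we extend $\widetilde u$ to $K'$ through the affine bijection $K'\to K$ that fixes $F$. We extend it by zero elsewhere. Then $\widetilde u\in\mathcal L$, and $m_{K'}\le m_K$ by the choice of $K_F$. So (5.3) gives

$$
|(r_F,u-\overline u)_F|\lesssim E_e\|\nabla\widetilde u\|_{m,\omega^e}\lesssim m_K^{1/2}E_e\|\nabla u\|_K .
$$

Summing over $e\subset F$ and using (5.8) completes the proof of (5.2). ∎

The construction and the proof use only shape regularity and (5.1), and no regularity of the domain. They therefore apply to any submesh, with any union of its boundary faces in the role of $\Gamma_{\rm T}$.

### 5.3. The coarse space

**Lemma 5.3 (Approximation on an edge patch).** *Let $v$ be smooth on each closed element of $\mathcal T^e$, single-valued on the faces of $\mathcal F^e$, and zero on those lying in $\Gamma_{\rm N}$. Then there is $s\in S^e$ with*

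$$
\|\nabla s\|_{1/m,\omega^e}+h_e^{-1}\|v-s\|_{1/m,\omega^e}\lesssim\|\nabla v\|_{1/m,\omega^e}.
$$

*Proof.* Let $w:=1/m$ and $Z:=h_e^{-1}\|\nabla v\|_{w,\omega^e}^2$. For $F\in\mathcal F^e$, set $V_F:=0$ if $F\subset\Gamma_{\rm N}$. Otherwise, set $V_F:=\overline v_{K'}$, where $K'\supset F$ has the largest weight $w$.

We compare both $V_F$ and $\overline v_K$ with the trace $v|_F$. By (3.5) and the choice of $K'$,

$$
w_F\|\nabla V_F\|_+^2+w_K\|V_F-\overline v_K\|_-^2\lesssim Z\qquad\text{for all }K\supset F .
\tag{5.9}
$$

Expand $V_F=\sum_kv_k\Phi_F^k$ in the $(w,\Gamma_{\rm N})$-modes, and let $\widetilde v:=\sum_kv_k\Phi^k$. From (3.8) and (5.9), we get $\sum_k\|v_k\|_{(\nu_k)}^2\lesssim Z$. On $K$, the function $\widetilde v$ is a convex combination of $V_{F_K^0}$ and $V_{F_K^1}$. So (3.4), (3.5) and (5.9) give

$$
\|v-\widetilde v\|_{w,\omega^e}^2\lesssim h_e^3Z .
\tag{5.10}
$$

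Let $c_k$ be the mean of $v_k$ on $\widehat F$ for the weight $\rho$. The Poincaré inequality on a fixed tetrahedron, applied to functions independent of $y$, reads $\|v_k-c_k\|_+\lesssim\|\nabla v_k\|_+$.

If $\nu_k>0$, the smooth function $v_k$ has finite norm $\|v_k\|_-$, and hence vanishes at $\rho=0$. Integrating $\partial_\rho(v_k^2)$ from $\rho=0$ gives $\int_{\widehat F}v_k^2\le2\|v_k\|_-\|\nabla v_k\|_+$. Therefore, for every $k$,

$$
\nu_kc_k^2\lesssim\|v_k\|_{(\nu_k)}^2 .
$$

We combine this with (4.5), the inequality $0\le1-\rho^\nu\le\nu|\log\rho|$, and $\nu_k\le\sqrt2$. The result is

$$
\|c_k\rho^{\nu_k}\|_{(\nu_k)}+\|v_k-c_k\rho^{\nu_k}\|_+\lesssim\|v_k\|_{(\nu_k)} .
$$

By (3.9) and (5.10), $s:=\sum_kc_k\rho^{\nu_k}\Phi^k$ has the required properties. ∎

**Theorem 5.4 (Coarse stability).** *For every $\xi\in RT_0(\mathcal T_h)\cap\mathbf H_{\Gamma_{\rm N}}(\operatorname{div})$,*

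$$
\min_{A_h\in\mathcal S_h}\|\nabla\times A_h-\xi\|_{1/m,\Omega}\lesssim\min_{B\in\Lambda}\|B-\xi\|_{1/m,\Omega}.
$$

*Proof.* By density, it suffices to compare with $B=\nabla\times A$, where $A$ is smooth and vanishes on $\Gamma_{\rm N}$. For a vertex $a$ and $x\in\overline{\omega^a}$, set

$$
\pi_a(x):=\int_0^1A(a+t(x-a))\cdot(x-a)\,dt,\qquad
(P_aU)(x):=\int_0^1t\,U(a+t(x-a))\,dt\times(x-a).
$$

Poincaré's formula gives $\nabla\pi_a=A-P_aB$. For $K\in\mathcal T^a$, Minkowski's inequality and a dilation give

$$
\|P_aU\|_K\le h_K\int_0^1t^{-1/2}\,dt\;\|U\|_K=2h_K\|U\|_K .
$$

For $e=[a,b]$, we define on $\omega^e$

$$
v^e:=\pi_a-\pi_b+\xi\cdot N^e,\qquad N^e(x):=\tfrac12(a-x)\times(b-a).
$$

If $x$ lies on a face $F\in\mathcal F^e$, then $N^e(x)$ is normal to $F$, and the segments $[a,x]$ and $[b,x]$ lie in $\overline F$. Hence $v^e$ is single-valued on $F$, and vanishes there if $F\subset\Gamma_{\rm N}$. So Lemma 5.3 applies to $v^e$. We need two more properties of these functions.

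First, on each element $K$,

$$
\sum_{e\subset K}v^e\,\nabla\times\Psi^e=\xi .
\tag{5.11}
$$

To see this, fix $x\in K$. The six numbers $v^e(x)$ are the edge circulations of the field

$$
x'\mapsto-\sum_a\pi_a(x)\nabla\psi^a+\tfrac12\,\xi(x)\times(x'-x).
$$

This field belongs to $\mathcal N_0(K)$, and its curl is $\xi(x)$, which proves (5.11).

Second, for $K\in\mathcal T^e$,

$$
\|\nabla v^e\|_K\lesssim h_K\|B-\xi\|_K .
\tag{5.12}
$$

Indeed, on $K$ we have $\xi=\xi_a+\frac13(\nabla\cdot\xi)(x-a)$ with a constant vector $\xi_a$. Thus $\xi\cdot N^e=\xi_a\cdot N^e$, whose gradient is $\frac12\xi_a\times(b-a)=(P_a-P_b)\xi_a$. It follows that

$$
\nabla v^e=(P_b-P_a)(B-\xi_a).
$$

Testing the constant $\nabla\cdot\xi=\nabla\cdot(\xi-B)$ with the element bubble gives $h_K\|\nabla\cdot\xi\|_K\lesssim\|B-\xi\|_K$. So $\|B-\xi_a\|_K\lesssim\|B-\xi\|_K$, and (5.12) follows.

Now let $s^e\in S^e$ be the approximation of $v^e$ from Lemma 5.3, and let $A_h:=\sum_es^e\Psi^e$. By (5.11),

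$$
\nabla\times A_h-\xi=\sum_e\Big(\nabla s^e\times\Psi^e+(s^e-v^e)\,\nabla\times\Psi^e\Big).
$$

Lemma 5.3 and (5.12) then give

$$
\|\nabla\times A_h-\xi\|_{1/m,\Omega}^2
\lesssim\sum_e\Big(h_e^{-2}\|\nabla s^e\|_{1/m,\omega^e}^2+h_e^{-4}\|s^e-v^e\|_{1/m,\omega^e}^2\Big)
\lesssim\|B-\xi\|_{1/m,\Omega}^2 .
\tag{5.13}
$$

This proves the theorem. ∎

### 5.4. Contrast-independent lower bounds

**Theorem 5.5 (Robust efficiency).** *For every $p\ge0$ and every coefficient $\mu$ as in Sections 2.1 and 3.1,*

$$
\eta\lesssim\alpha^{1/2}\min_{B\in\Lambda}\|B-\mu H_h\|_{\chi,\Omega}\le\alpha^{1/2}\|H-H_h\|_{\mu,\Omega}.
\tag{5.14}
$$

*In addition, for every $K\in\mathcal T_h$,*

$$
\|B_h^{\rm loc}-\mu H_h\|_{\chi,K}+h_K\|\nabla\cdot B_h^{\rm loc}\|_{1/m,K}\lesssim\alpha_{\widetilde K}^{1/2}\|H-H_h\|_{\mu,\widetilde K}.
\tag{5.15}
$$

*Proof.* Every $B\in\Lambda$ satisfies (5.1) with $f=0$. Taking $B=\mu H$ in Theorem 5.2 and using (2.1) gives (5.15). For an arbitrary $B\in\Lambda$, summing over the elements gives

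$$
\|B_h^{\rm loc}-\mu H_h\|_{1/m,\Omega}\lesssim\|B-\mu H_h\|_{1/m,\Omega}.
$$

By Theorem 4.2, the field $B':=B-(B_h^{\rm loc}-B_h^0)$ belongs to $\Lambda$. Theorem 5.4 with $\xi=B_h^0$ provides $A_h\in\mathcal S_h$ such that

$$
\|\nabla\times A_h-B_h^0\|_{1/m,\Omega}\lesssim\|B'-B_h^0\|_{1/m,\Omega}=\|B-B_h^{\rm loc}\|_{1/m,\Omega}\lesssim\|B-\mu H_h\|_{1/m,\Omega}.
$$

We insert this $A_h$ in (4.6). The triangle inequality, (2.1) and (4.1) give (5.14). ∎

Neither Theorem 4.2 nor Theorem 5.5 uses (3.3). Both hold for any $H_h\in V_h$, with $\operatorname{osc}$ defined by the same formula.

**Remark 5.6 (Avoiding quadrature).** Problem (4.6) involves products of singular functions attached to different edges. These can be avoided at the price of a constant.

On $K$, split the field in (4.6) into seven parts: the six terms $\nabla\times((s^e-s_K^e)\Psi^e)$, where $s_K^e$ is the mean of $s^e$ on $K$, and a polynomial remainder. Replace its squared norm by seven times the sum of the squared norms of the parts. The new minimum is at least $\eta^2$. Its square root still satisfies (5.14), because each of the six terms has norm $\lesssim h_e^{-1}\|\nabla s^e\|_{1/m,K}$, which (5.13) controls. In edge coordinates, all integrands are now sums of powers of $\rho$ times polynomials, so all integrals have closed forms.

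### 5.5. The vertex-patch estimator

Theorem 5.2 also sharpens the analysis of the estimator of [9], whose definition we recall. Let $\Gamma_{\rm T}^a$ be the union of the faces in $\Gamma_{\rm T}$ that contain $a$. Let $W^a$ consist of the $\mathbf H(\operatorname{div})$-conforming fields of $RT_{p+2}(\mathcal T^a)$ with zero normal trace on $\partial\omega^a\setminus\Gamma_{\rm T}^a$. With $f^a:=\nabla\psi^a\cdot\mu H_h$, set

$$
B_h^a:=\operatorname*{arg\,min}_{v\in W^a,\ \nabla\cdot v=f^a}\|v-\psi^a\mu H_h\|_{\chi,\omega^a},\qquad
\eta_K^\circ:=\Big\|\sum_aB_h^a-\mu H_h\Big\|_{\chi,K}.
$$

It is shown in [9, Section 4.2] that $\sum_aB_h^a\in\Lambda$.

If $\Gamma_{\rm T}^a\ne\emptyset$, we call *exits* the elements of $\mathcal T^a$ with a face in $\Gamma_{\rm T}^a$. Otherwise, the only exit is one fixed element of $\mathcal T^a$ on which $m$ is largest. Let $Q_a\ge1$ be the least number such that each $K\in\mathcal T^a$ is joined to an exit by a chain of face-adjacent elements of $\mathcal T^a$ on which $m\ge m_K/Q_a$. Quasi-monotonicity is the case $Q_a=1$. We write $Q_K$ for the largest $Q_a$ over the vertices of $K$.

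**Theorem 5.7 (Sharper local lower bound).** *For every $K\in\mathcal T_h$,*

$$
\eta_K^\circ\lesssim(\alpha_{\widetilde K}Q_K)^{1/2}\|H-H_h\|_{\mu,\widetilde K}.
$$

Both $\alpha_{\widetilde K}$ and $Q_K$ are at most $\mathscr C_{\widetilde K}$, so this implies the lower bound in (1.1).

*Proof.* Fix a vertex $a$, and let $h$ be the diameter of $\omega^a$. Set

$$
E:=\|\mu(H-H_h)\|_{1/m,\omega^a},\qquad g:=\nabla\psi^a\cdot\mu(H-H_h),
$$

and let $g_0$ be the element-wise mean of $g$. Then $h\|g_0\|_{1/m,\omega^a}\le h\|g\|_{1/m,\omega^a}\lesssim E$.

Solving a Neumann problem on each $K\in\mathcal T^a$ gives a field $\tau$ with $\nabla\cdot\tau=g-g_0$, $\tau\cdot n_K=0$ and $\|\tau\|_K\lesssim h\|g\|_K$. Hence $B:=\psi^a\mu H-\tau$ satisfies $\|B-\psi^a\mu H_h\|_{1/m,\omega^a}\lesssim E$. It also satisfies (5.1) on the submesh $\mathcal T^a$, with $\Gamma_{\rm T}^a$ in place of $\Gamma_{\rm T}$ and $f=f^a+g_0$. This follows from $(\mu H,\nabla(\psi^av))_\Omega=0$, which holds because $\psi^av$ vanishes on $\Gamma_{\rm T}$.

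Theorem 5.2 on $\mathcal T^a$, with $q=p+2$, now gives $\beta\in W^a$ such that

$$
d:=\nabla\cdot\beta-f^a\in\mathcal P_0(\mathcal T^a),\qquad
\|\beta-\psi^a\mu H_h\|_{1/m,\omega^a}+h\|d\|_{1/m,\omega^a}\lesssim E .
$$

If $\Gamma_{\rm T}^a=\emptyset$, then (3.3) with $v_h=\nabla\psi^a$ shows that $\int_{\omega^a}d=0$.

For each $K\in\mathcal T^a$, take a chain without repetition as in the definition of $Q_a$. Let $\tau_K$ be the lowest-order Raviart–Thomas field that carries the flux $\int_Kd$ from $K$ through the successive faces of the chain, and then out through $\Gamma_{\rm T}^a$ if this set is not empty. Its other fluxes are zero. By scaling,

$$
\|\tau_K\|_{1/m,\omega^a}^2\lesssim\frac{Q_a}{m_Kh}\Big(\int_Kd\Big)^2\lesssim Q_ah^2\|d\|_{1/m,K}^2 .
$$

In both cases, $\nabla\cdot\sum_K\tau_K=d$. So $\beta-\sum_K\tau_K$ is admissible in the definition of $B_h^a$, and (2.1) gives

$$
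\|B_h^a-\psi^a\mu H_h\|_{\chi,\omega^a}\lesssim Q_a^{1/2}E\le(\alpha_{\omega^a}Q_a)^{1/2}\|H-H_h\|_{\mu,\omega^a}.
$$

Summing over the four vertices of an element concludes the proof. ∎

A rescaling collects all the bounds in one estimator.

**Corollary 5.8 (Combined indicators).** *Let $(\eta^\circ)^2:=\sum_K(\eta_K^\circ)^2$ and $\eta_K:=\min(1,\eta/\eta^\circ)\,\eta_K^\circ$, with $\eta_K:=0$ if $\eta^\circ=0$. Then*

$$
\|H-H_h\|_{\mu,\Omega}^2\le\sum_K\eta_K^2+\operatorname{osc}^2\lesssim\alpha\|H-H_h\|_{\mu,\Omega}^2,
\qquad
\eta_K\lesssim(\alpha_{\widetilde K}Q_K)^{1/2}\|H-H_h\|_{\mu,\widetilde K}.
$$

*Proof.* We have $\sum_K\eta_K^2=\min(\eta,\eta^\circ)^2$ and $\eta_K\le\eta_K^\circ$. Both $\eta$ and $\eta^\circ$ are distances from $\mu H_h$ to elements of $\Lambda$. The claims follow from (4.1) and Theorems 5.5 and 5.7. ∎

## 6. A checkerboard example

We now show that (5.14) cannot be obtained by a better analysis of $\eta^\circ$, nor by a global polynomial minimization. The exponent $1/4$ and the checkerboard mechanism are those of Li's theorem [21]. That theorem concerns the locality of an estimator, whereas the statement below concerns the reconstruction space.

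Let $\Omega:=\{|x_1|+|x_2|+|x_3|<1\}$ and $\Gamma_{\rm N}:=\partial\Omega$. The mesh consists of the four tetrahedra $K_1,\dots,K_4$ lying over the successive quadrants of the $(x_1,x_2)$-plane. For $0<\varepsilon<1$, let $\mu=\varepsilon$ on $K_1\cup K_3$ and $\mu=1$ on $K_2\cup K_4$, so that $\alpha=1$.

**Proposition 6.1 (Polynomial reconstructions are not robust).** *Fix $p\ge7$ and $n\ge0$. There are $c,C>0$ such that, for all sufficiently small $\varepsilon$, some $J$ with $\operatorname{osc}=0$ gives*

$$
\|H-H_h\|_{\mu,\Omega}\le C\varepsilon^{-1/4},\qquad
\min_{\beta\in\Lambda\cap\mathcal P_n(\mathcal T_h)^3}\|\beta-\mu H_h\|_{\chi,\Omega}\ge c\,\varepsilon^{-1/2}.
$$

*Proof.* Let $\varphi:=\prod(1\pm x_1\pm x_2\pm x_3)$, the product running over all eight choices of signs. This polynomial is even in each variable and vanishes on $\partial\Omega$. Set $W:=(\partial_2\varphi,-\partial_1\varphi,0)$ on $K_1$ and $W:=0$ elsewhere. By evenness, $W$ is normal to both interior faces of $K_1$, so $\chi W\in V_h$.

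Let $G_h$ be the $\mu$-orthogonal projection of $\chi W$ onto the curl-free fields of $V_h$. Then $H_h:=\chi W-G_h$ is the discrete solution for $J:=\nabla\times H_h$, and $\operatorname{osc}=0$.

In polar coordinates $(r,\vartheta)$ for $(x_1,x_2)$, let $\Xi(\vartheta)$ be the continuous function that equals $1$ on $K_1$, equals $0$ on $K_3$, and is affine on $K_2$ and $K_4$. With $\nu:=\sqrt\varepsilon$, define

$$
B:=\nabla\times(0,0,r^\nu\Xi\varphi)\in\Lambda .
$$

Direct integration gives $\|r^\nu-1\|_{H^1(K_1)}^2\lesssim\nu$ and $\|r^\nu\Xi\|_{H^1(K_i)}^2\lesssim1/\nu$ for $i=2,4$. Hence

$$
\|B-W\|_{\chi,\Omega}^2\lesssim\frac\nu\varepsilon+\frac1\nu=2\varepsilon^{-1/2}.
$$

Since $(B,G_h)_\Omega=0$, we have $\|G_h\|_{\mu,\Omega}^2=(W-B,G_h)_\Omega$, and so $\|G_h\|_{\mu,\Omega}\lesssim\varepsilon^{-1/4}$. The first claim follows from (4.1).

Now let $\beta\in\Lambda\cap\mathcal P_n(\mathcal T_h)^3$. Its total flux from $K_1\cup K_3$ into $K_2$ is zero. The same flux for $W$, computed from the traces in $K_1\cup K_3$, equals $\int_{-1}^1(1-t^2)^4\,dt>0$. This flux is a linear functional on a finite-dimensional space of polynomials on $K_1\cup K_3$. Therefore $\|\beta-W\|_{K_1\cup K_3}\ge c'$, with $c'>0$ independent of $\beta$ and $\varepsilon$. We conclude that

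$$
\|\beta-\mu H_h\|_{\chi,\Omega}\ge\|\beta-W\|_{\chi,\Omega}-\|G_h\|_{\mu,\Omega}\ge c'\varepsilon^{-1/2}-C\varepsilon^{-1/4},
$$

which proves the second claim for small $\varepsilon$. ∎

On this example, the effectivity index of $\eta^\circ$ grows at least like $\varepsilon^{-1/4}$, while that of $\eta$ stays bounded.

## 7. Conclusion

We have constructed a guaranteed estimator for the mixed curl-curl problem whose effectivity is bounded independently of the polynomial degree, the topology, and the size and arrangement of the coefficient jumps. The high-order part of the reconstruction is local and polynomial. Both the global coupling and the singular functions are confined to one problem whose size depends only on the mesh.

The bounds still depend on the anisotropy of $\mu$ within an element. We have not studied fast solvers for the coarse problem or the size of the constants in computations.

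## References

1. M. Ainsworth and J. T. Oden, *A posteriori error estimation in finite element analysis*, Wiley, 2000.
2. D. N. Arnold, R. S. Falk and R. Winther, *Finite element exterior calculus, homological techniques, and applications*, Acta Numer. 15 (2006).
3. I. Babuška and M. Suri, *The h-p version of the finite element method with quasiuniform meshes*, RAIRO Modél. Math. Anal. Numér. 21 (1987).
4. S. Bauer, D. Pauly and M. Schomburg, *The Maxwell compactness property in bounded weak Lipschitz domains with mixed boundary conditions*, SIAM J. Math. Anal. 48 (2016).
5. C. Bernardi and R. Verfürth, *Adaptive finite element methods for elliptic equations with non-smooth coefficients*, Numer. Math. 85 (2000).
6. D. Braess, V. Pillwein and J. Schöberl, *Equilibrated residual error estimates are p-robust*, Comput. Methods Appl. Mech. Engrg. 198 (2009).
7. Z. Cai, C. He and S. Zhang, *Discontinuous finite element methods for interface problems: robust a priori and a posteriori error estimates*, SIAM J. Numer. Anal. 55 (2017).
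8. Z. Cai and S. Zhang, *Robust equilibrated residual error estimator for diffusion problems: conforming elements*, SIAM J. Numer. Anal. 50 (2012).
9. T. Chaumont-Frelet, *An equilibrated estimator for mixed finite element discretizations of the curl-curl problem*, arXiv:2308.02008.
10. T. Chaumont-Frelet, *A simple equilibration procedure leading to polynomial-degree-robust a posteriori error estimators for the curl-curl problem*, arXiv:2108.07552.
11. T. Chaumont-Frelet, A. Ern and M. Vohralík, *Stable broken H(curl) polynomial extensions and p-robust a posteriori error estimates by broken patchwise equilibration for the curl-curl problem*, arXiv:2005.14537.
12. M. Costabel and A. McIntosh, *On Bogovskiĭ and regularized Poincaré integral operators for de Rham complexes on Lipschitz domains*, Math. Z. 265 (2010).
13. L. Demkowicz, J. Gopalakrishnan and J. Schöberl, *Polynomial extension operators. Part III*, Math. Comp. 81 (2012).
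14. P. Destuynder and B. Métivet, *Explicit error bounds in a conforming finite element method*, Math. Comp. 68 (1999).
15. M. Dryja, M. V. Sarkis and O. B. Widlund, *Multilevel Schwarz methods for elliptic problems with discontinuous coefficients in three dimensions*, Numer. Math. 72 (1996).
16. A. Ern and M. Vohralík, *Stable broken H¹ and H(div) polynomial extensions for polynomial-degree-robust potential and flux reconstruction in three space dimensions*, Math. Comp. 89 (2020).
17. R. S. Falk and R. Winther, *The bubble transform: a new tool for analysis of finite element methods*, Found. Comput. Math. 16 (2016).
18. J. Galvis and Y. Efendiev, *Domain decomposition preconditioners for multiscale flows in high-contrast media*, Multiscale Model. Simul. 8 (2010).
19. C. He, *A unified equilibrated flux recovery framework with robust a posteriori error estimation*, arXiv:2601.01585.
20. R. B. Kellogg, *On the Poisson equation with intersecting interfaces*, Applicable Anal. 4 (1974/75).
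21. Y. Li, *Locally computable error estimators for conforming approximations of interface problems cannot be robust*, arXiv:2609.27817.
22. M. W. Licht, *Higher-order finite element de Rham complexes, partially localized flux reconstructions, and applications*, preprint.
23. J. M. Melenk and I. Babuška, *The partition of unity finite element method: basic theory and applications*, Comput. Methods Appl. Mech. Engrg. 139 (1996).
24. M. Petzoldt, *A posteriori error estimators for elliptic equations with discontinuous coefficients*, Adv. Comput. Math. 16 (2002).
25. M. Vohralík, *Guaranteed and fully robust a posteriori error estimates for conforming discretizations of diffusion problems with discontinuous coefficients*, J. Sci. Comput. 46 (2011).
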